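\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nn}[1]{\Vert #1\Vert}
\newcommand{\prf}{\noindent{\bf Proof:\ }}
\newcommand{\prfe}{\hspace*{\fill}$\bullet$\par\medskip}

\begin{document}

\title{A short existence proof for stellar dynamic models with axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Rein, certain spherically symmetric steady states of the
gravitational Vlasov-Poisson system lie on continuous curves of axially
symmetric, non-spherical steady states with compact support. We give a short
proof of this theorem under its original assumptions. The new ingredient is an
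elementary inequality for the even part of the Newtonian kernel, which shows
that the linearized equation is solved by its Neumann series. No deformation
mappings, compact operators, or spherical harmonics are needed.
\end{abstract}

\section{Introduction}

A galaxy whose stars move without collisions in their common gravitational
field is modelled by the Vlasov-Poisson system
\[
\partial_t f+v\cdot\nabla_x f-\nabla_x U\cdot\nabla_v f=0,\qquad
\Delta U=4\pi\rho,\qquad \rho=\int f\,dv .
\]
The unknowns are the distribution $f\ge 0$ of the stars over positions
$x\in\R^3$ and velocities $v\in\R^3$, the mass density $\rho$, and the potential
$U$. By a stationary solution we mean a time independent triple $(f,\rho,U)$
which satisfies the last two equations and for which $f$ is constant along the
characteristics $\dot x=v$, $\dot v=-\nabla U(x)$. It is static if also
$\int vf\,dv=0$. When $U$ is symmetric about the $x_3$-axis, the characteristics
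conserve
\[
E:=\tfrac12|v|^2+U(x)\qquad\mbox{and}\qquad P:=x_1v_2-x_2v_1 .
\]
The ansatz $f=\phi(E)\psi(\g P)$ therefore leaves only a semilinear Poisson
equation for $U$ to be solved. For $\g=0$, spherically symmetric solutions with
compactly supported density are known from \cite{BFH}. {\sc Rein} \cite{R}
proved that they can be continued to small $\g\ne0$. In particular, a static
stellar system need not be spherically symmetric. Our purpose is to simplify
the proof of this result.

The argument in \cite{R} follows the work of {\sc Lichtenstein} \cite{L} and
{\sc Heilig} \cite{H} on rotating fluids. Its unknown is a deformation of the
level sets of the spherical potential $U_0$, and most of its length goes into
differentiating with respect to that deformation. For fluids, {\sc Jang} and
{\sc Makino} \cite{JM1,JM2} showed that deformations can be avoided: they
perturb the enthalpy directly, in a space of continuous functions and with its
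central value fixed. Their paper \cite{JM2} is the simplest treatment of such a
problem that we know, and we adopt its formulation, with the potential in place
of the enthalpy.

The real difficulty, in either formulation, is to invert the linearized operator
$\id-K$. In \cite{R,JM1,JM2}, and likewise in the work of {\sc Strauss} and
{\sc Wu} \cite{SW1,SW2}, one proves that $K$ is compact, invokes the Fredholm
alternative, expands an element of the kernel in spherical harmonics, derives an
equation for each coefficient, and shows that all of them vanish. We replace
this chain of arguments by the inequality
\begin{equation}\label{key}
k(x,y):=\frac1{2|x-y|}+\frac1{2|x+y|}-\frac1{\sqrt{|x|^2+|y|^2}}\ \ge\ 0 .
\end{equation}
On even functions with zero spherical means, $k$ acts exactly as the Newtonian
kernel does. Since $k$ has a sign, its size can be computed from Newton's
theorem on spherical shells, and it turns out that $K$ contracts such functions
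by the factor $3/(2+\sqrt2)<1$, measured against the weight $U_0'$. On radial
functions $K$ is a Volterra operator. Hence $(\id-K)^{-1}=\sum K^n$. A second,
smaller simplification is that we work with bounded functions on all of $\R^3$,
so that the solution need not be extended from a ball afterwards.

We have not found this use of (\ref{key}) in the literature, but the ideas
surrounding it are old. The weight $U_0'$ and the integration by parts in
Lemma~\ref{ss}~(b) are used mode by mode in \cite{R,JM2} and go back to
\cite{L,H}. The Volterra equation appears in \cite{R}. Subtracting a minorant
from a positive kernel which acts on functions of mean zero is {\sc Doeblin}'s
device from the theory of Markov chains, cf.\ \cite[Ch.~16]{MT}.

In Section~2 we state the theorem and derive it from the implicit function
theorem for an operator $T$. The two hypotheses of the latter are verified in
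Sections~3 and~4. Apart from the implicit function theorem, only textbook facts
on Newtonian potentials are quoted.

Among related results we mention steady states depending on Jacobi's integral
\cite{S}, families of constant mass \cite{SW1} and their global continuation,
cf.\ \cite{St}, stable axially symmetric models \cite{GR}, and the analogue of
the theorem for the Einstein-Vlasov system \cite{AKR}.

\section{The main result}

Let $B_R\subset\R^3$ be the closed ball of radius $R$ about the origin. We write
$r=|x|$ and $s=|y|$, regard radial functions also as functions of the radius,
and denote the radial derivative by a prime. The space $C_b^j(\R^3)$ of
functions with bounded, continuous derivatives up to order $j$ carries the norm
$\nn{\cdot}_{j,\infty}$. The set $S\subset O(3)$ consists of the rotations about
the $x_3$-axis and the reflection in the plane $x_3=0$. Constants $C$ may change
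from line to line.

As in \cite{R}, the functions $\phi,\psi:\R\to[0,\infty[$ are subject to the
following conditions.
\begin{itemize}
\item[$(\phi1)$] There are $p>2$ and $E_0\in\R$ such that
$\phi\in L^p_{loc}(\R)$, $\phi>0$ a.e.\ on $]-\infty,E_0[$, and $\phi=0$ a.e.\
on $[E_0,\infty[$.
\item[$(\phi2)$] There is a spherically symmetric static solution
$(f_0,\rho_0,U_0)$ with $f_0=\phi(E)$, $\rho_0\in C^1_c(\R^3)$,
$\supp\rho_0=B_1$, $U_0\in C^2(\R^3)$, and $U_0(x)\to0$ as $|x|\to\infty$.
\item[$(\psi)$] $\psi\in C^2(\R)$, $\psi'(0)=0$, and $\psi(P)=1$ exactly for
$P=0$.
\end{itemize}

\noindent{\bf Theorem} ({\sc Rein} \cite{R}){\bf :}
{\em For some $\g_0>0$ the Vlasov-Poisson system has nontrivial stationary
solutions $(f^\g,\rho^\g,U^\g)$, $|\g|<\g_0$, such that:
\begin{itemize}
\item[{\rm (i)}] $f^\g(x,v)=\phi(E)\psi(\g P)$ on $\R^6$, where
$E=\frac12|v|^2+U^\g(x)$.
\item[{\rm (ii)}] $(f^0,\rho^0,U^0)=(f_0,\rho_0,U_0)$, and for $A\in S$ and
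$x,v\in\R^3$,
\[
f^\g(Ax,Av)=f^\g(x,v),\quad \rho^\g(Ax)=\rho^\g(x),\quad U^\g(Ax)=U^\g(x).
\]
For $\g\neq0$ the solution is not spherically symmetric: this statement becomes
false with $SO(3)$ in place of $S$.
\item[{\rm (iii)}] $\rho^\g\in C^1_c(\R^3)$ and $U^\g\in C^2_b(\R^3)$.
\item[{\rm (iv)}] $\g\mapsto\rho^\g$ is continuous in the norm
$\nn{\cdot}_{1,\infty}$, and $\g\mapsto U^\g$ is continuous in the norm
$\nn{\cdot}_{2,\infty}$.
\end{itemize}}

We begin with the density which the ansatz produces from a given value $u$ of
the potential.

\begin{lemma}\label{h}
The function
\[
h(\g,x,u):=\int_{\R^3}\phi\bigl(u+\tfrac12|v|^2\bigr)\,
\psi\bigl(\g P(x,v)\bigr)\,dv
\]
belongs to $C^1(\R\times\R^3\times\R)$, vanishes for $u\ge E_0$, and satisfies
$h(\g,Ax,u)=h(\g,x,u)$ for $A\in S$. The function $h_0(u):=h(0,x,u)$ does not
depend on $x$, is nonincreasing, and is positive for $u<E_0$.
\end{lemma}

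\prf We have $\g P=z\cdot v$ with $z:=\g(-x_2,x_1,0)$. Cylindrical coordinates
in $v$, about an axis containing $z$, give $h(\g,x,u)=H(|z|,u)$, where
\[
H(\kappa,u):=2\pi\int_\R\psi(\kappa\eta)\int_{u+\eta^2/2}^\infty\phi(E)\,dE\,d\eta,
\qquad \kappa,u\in\R .
\]
The inner integral is continuous in $(u,\eta)$ and vanishes for
$u+\eta^2/2\ge E_0$. Hence $H$ is continuous and has a continuous derivative
$\partial_\kappa H$. By Fubini's theorem,
$H(\kappa,u)=\int_u^\infty G(\kappa,u')\,du'$ with
\[
G(\kappa,u):=2\pi\int_\R\psi(\kappa\eta)\,\phi\bigl(u+\tfrac12\eta^2\bigr)\,d\eta
=2\pi\int_0^\infty\phi(u+t)\,
\frac{\psi(\kappa\sqrt{2t})+\psi(-\kappa\sqrt{2t})}{\sqrt{2t}}\,dt .
\]
For $u$ in a bounded set the last integral extends over a fixed bounded interval
$I$. We may assume $p<\infty$. Then the first factor depends continuously on $u$
in $L^p(I)$, by continuity of translations. The second factor depends
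continuously on $\kappa$ in $L^q(I)$, because $q:=p/(p-1)<2$. By H\"older's
inequality $G$ is continuous, so that $H\in C^1(\R^2)$ and
$\partial_uH=-G\le0$. Since $H$ is even in $\kappa$, we have
$\partial_\kappa H(0,u)=0$, and therefore $H(|z|,u)$ is a $C^1$ function of
$(z,u)$, also at $z=0$. The remaining claims can be read off from the formula
for $H$. \prfe

Next we record what is needed about the spherical state. Put
$a(x):=-h_0'(U_0(x))$.

\begin{lemma}\label{ss}
\begin{itemize}
\item[{\rm (a)}] $U_0'(r)>0$ for $r>0$, and $U_0(0)<E_0\le U_0(1)$. The function
$a$ is continuous, radial, and nonnegative, and it vanishes outside $B_1$.
\item[{\rm (b)}] For $r>0$,
\[
U_0'(r)=\frac{4\pi}3\int_0^1\min\Bigl(r,\frac{s^3}{r^2}\Bigr)\,a(s)\,U_0'(s)\,ds .
\]
In particular, $U_0'(r)\ge r\,U_0'(1)$ for $r\le1$.
\end{itemize}
\end{lemma}

\prf The Poisson equation gives $U_0'(r)=4\pi r^{-2}\int_0^rs^2\rho_0(s)\,ds$,
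which is positive because $0\in\supp\rho_0$. The function $\rho_0=h_0(U_0)$ is
not identically zero and vanishes at $r=1$, so (a) follows from Lemma~\ref{h}.
As $aU_0'=-\rho_0'$, an integration by parts turns the right hand side in (b)
into $4\pi r^{-2}\int_0^rs^2\rho_0(s)\,ds$. The last claim holds because
$\min(r,s^3/r^2)\ge rs^3$ for $r,s\le1$. \prfe

For $\sigma\in C(B_2)$ let
\[
(N\sigma)(x):=\int_{B_2}\Bigl(\frac1{|y|}-\frac1{|x-y|}\Bigr)\sigma(y)\,dy,
\qquad x\in\R^3,
\]
be the Newtonian potential, normalized to vanish at the origin; functions on
$\R^3$ are restricted to $B_2$ before $N$ is applied. We use the following
standard facts, cf.\ \cite[Lemmas 4.1 and 4.2]{GT}. The operator
$N:C(B_2)\to C^1_b(\R^3)$ is bounded and commutes with the action of $O(3)$. If
$\sigma\in C^1(\R^3)$ is supported in $B_2$, then $N\sigma\in C^2(\R^3)$ and
$\Delta N\sigma=4\pi\sigma$, and moving one derivative onto $\sigma$ gives
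$\nn{N\sigma}_{2,\infty}\le C\nn{\sigma}_{1,\infty}$. We also need Newton's
theorem,
\begin{equation}\label{newton}
\int_{|y|=s}\frac{dS_y}{|x-y|}=\frac{4\pi s^2}{\max(r,s)} .
\end{equation}

\noindent{\bf Proof of the Theorem:}
Consider the Banach space
\[
X:=\bigl\{w\in C_b(\R^3)\mid w(Ax)=w(x)\mbox{ for }A\in S,\ x\in\R^3\bigr\}
\]
with the supremum norm, and the mapping
\[
T:\R\times X\to X,\qquad T(\g,U):=U-U_0(0)-N\bigl[h(\g,\cdot,U)\bigr].
\]
The function $T(0,U_0)=U_0-U_0(0)-N\rho_0$ is radial, harmonic, and zero at the
origin, so $T(0,U_0)=0$. By Propositions~\ref{frechet} and~\ref{isom} below, $T$
and $\partial_UT$ are continuous and $\partial_UT(0,U_0)$ has a bounded inverse.
Under these conditions the implicit function theorem \cite[Theorem~15.1]{D}
asserts that the zeros of $T$ near $(0,U_0)$ form the graph of a continuous
mapping $]-\g_0,\g_0[\,\ni\g\mapsto U^\g\in X$ with $U^0=U_0$.

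By Lemma~\ref{ss}~(a) we have $U_0(2)>E_0$, and we decrease $\g_0$ until
$\nn{U^\g-U_0}_\infty<U_0(2)-E_0$ for $|\g|<\g_0$. Then $U^\g(x)>E_0$ for
$|x|\ge2$. Define $f^\g$ by (i) and let $\rho^\g:=\int f^\g\,dv$. On all of
$\R^3$ we now have
\begin{equation}\label{loop}
\rho^\g=h(\g,\cdot,U^\g),\qquad \supp\rho^\g\subset B_2,\qquad
U^\g=U_0(0)+N\rho^\g .
\end{equation}
We use the two equations in (\ref{loop}) alternately, noting that $h$ and its
first derivatives are uniformly continuous on compact sets. This shows in turn
that
\[
\rho^\g\in C_b(\R^3),\quad U^\g\in C^1_b(\R^3),\quad
\rho^\g\in C^1_b(\R^3),\quad U^\g\in C^2_b(\R^3),
\]
each with continuous dependence on $\g$. Thus (iii) and (iv) hold, and
$\Delta U^\g=4\pi\rho^\g$. Since $U^\g\in X$, the quantities $E$ and $P$ are
constant along characteristics and invariant under $(x,v)\mapsto(Ax,Av)$,
$A\in S$. We have therefore obtained a stationary solution with the symmetries
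in (ii). The open set $\{E<E_0\}\subset\R^6$ contains $(0,0)$, because
$U^\g(0)=U_0(0)<E_0$, and $\phi(E)>0$ a.e.\ on this set. As $\psi(0)=1$, the
solution is nontrivial.

Suppose finally that $f^\g$ is invariant under $SO(3)$, if only almost
everywhere. Then so are $\rho^\g$ and, by (\ref{loop}), $U^\g$ and $E$. Hence
the continuous function $\psi(\g P)$ is invariant on $\{E<E_0\}$. Let
$e_1,e_2,e_3$ be the standard basis of $\R^3$. For small $\epsilon>0$ the points
$(\epsilon e_1,\epsilon e_2)$ and $(\epsilon e_1,\epsilon e_3)$ lie in
$\{E<E_0\}$, and they differ by a rotation. It follows that
$\psi(\g\epsilon^2)=\psi(0)=1$, that is, $\g=0$. \prfe

\noindent{\bf Remark:}
\begin{itemize}
\item[(a)] The proof uses only one continuous derivative of $\psi$, and it does
not use the condition $\psi'(0)=0$.
\item[(b)] As in \cite{R}, the identity which is shown to fail in (ii) is the
one for $f^\g$. The other two may survive: for $\psi(P)=1+\tanh(P^3)$ we have
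$h=h_0$, and hence $U^\g=U_0$ and $\rho^\g=\rho_0$.
\item[(c)] If $\psi$ is even, then $f^\g$ is even in $v$ and the solutions are
static, as noted in \cite{R}. In this case all three identities fail for
$\g\ne0$. Indeed, $\psi-1$ has a fixed sign away from $0$, so that
$h(\g,\epsilon e_1,u)\ne h(\g,\epsilon e_3,u)$ for $u<E_0$ and $\epsilon>0$.
Thus $\rho^\g$ and $U^\g$ are not both radial, and if one of them were radial,
the other would be too.
\item[(d)] For small $\g$ the plain iteration
$U_{n+1}:=U_0(0)+N[h(\g,\cdot,U_n)]$, started at $U_0$, converges geometrically
to $U^\g$. To see this, let $K$ be as in Proposition~\ref{isom}. The norm
$\nn{w}_*:=\sum_{n\ge0}\nn{K^nw}_\infty$ is equivalent to $\nn{w}_\infty$, and
$\nn{Kw}_*=\nn{w}_*-\nn{w}_\infty$, so $K$ is a strict contraction in this norm.
By Proposition~\ref{frechet}, $U\mapsto U-T(\g,U)$ is then a strict contraction
of a small ball about $U_0$ into itself.
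\end{itemize}

\section{The differentiability of $T$}

\begin{prop}\label{frechet}
The mapping $T$ is continuous, and it has the partial Fr\'echet derivative
\[
\partial_UT(\g,U)\,w=w-N\bigl[\partial_uh(\g,\cdot,U)\,w\bigr],\qquad w\in X,
\]
which depends continuously on $(\g,U)\in\R\times X$ in the operator norm.
\end{prop}

\prf By Lemma~\ref{h}, $h$ and $\partial_uh$ are uniformly continuous on bounded
subsets of $\R\times B_2\times\R$. Hence $h(\g,\cdot,U)$ and
$\partial_uh(\g,\cdot,U)$ depend continuously on $(\g,U)$ as elements of
$C(B_2)$, and by the mean value theorem
\[
\sup_{B_2}\bigl|h(\g,\cdot,U+w)-h(\g,\cdot,U)-\partial_uh(\g,\cdot,U)\,w\bigr|
=o(\nn{w}_\infty).
\]
It remains to apply the bounded linear operator $N$. \prfe

\section{$\partial_UT(0,U_0)$ is invertible}

According to Proposition~\ref{frechet}, $\partial_UT(0,U_0)=\id-K$, where
\[
(Kw)(x):=-N[aw](x)=\int_{B_1}\Bigl(\frac1{|x-y|}-\frac1{|y|}\Bigr)a(y)\,w(y)\,dy,
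\qquad w\in X .
\]

\begin{prop}\label{isom}
Let $\theta:=3/(2+\sqrt2)<1$. There is $C>0$ such that $\nn{K^n}\le C\theta^n$
for all $n\ge0$. Consequently, $\id-K:X\to X$ has the bounded inverse
$\sum_{n\ge0}K^n$.
\end{prop}

The heart of the proof is the following property of the kernel $k$ defined in
(\ref{key}).

\smallskip

\noindent{\bf Assertion 1:}
{\em We have $k\ge0$, and for $x\ne0$,}
\[
\int_{B_1}k(x,y)\,a(y)\,U_0'(|y|)\,dy\le\theta\,U_0'(|x|).
\]

\prf The arithmetic mean of $|x-y|^2$ and $|x+y|^2$ is $r^2+s^2$, and
$t\mapsto t^{-1/2}$ is convex. Hence $k\ge0$. Put $m:=\min(r,s)$,
$M:=\max(r,s)$, and $d:=\sqrt{r^2+s^2}$. From (\ref{newton}) and the
inequalities $d^2\ge2mM$ and $d\ge\sqrt2\,m$ we obtain
\[
\frac1{4\pi}\int_{|y|=s}k(x,y)\,dS_y
=s^2\Bigl(\frac1M-\frac1d\Bigr)
=\frac{s^2m^2}{M(d^2+dM)}
\le\frac{s^2m}{(2+\sqrt2)M^2}
=\frac\theta3\min\Bigl(r,\frac{s^3}{r^2}\Bigr).
\]
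Multiply by $4\pi a(s)U_0'(s)\ge0$, integrate over $0\le s\le1$, and use
Lemma~\ref{ss}~(b). \prfe

For $w\in X$ let $\bar w(x)$ be the mean of $w$ over the sphere of radius $|x|$
about the origin. Since $K$ commutes with rotations, $\overline{Kw}=K\bar w$.
Thus $K$ preserves the radial functions as well as the functions with
$\bar w=0$. Moreover, the properties of $N$ give
\begin{equation}\label{kb}
\nn{Kw}_{1,\infty}\le C\sup_{B_1}|w|,\qquad (Kw)(0)=0 .
\end{equation}
In what follows the constants do not depend on $w$ or $n$.

\smallskip

\noindent{\bf Assertion 2:}
{\em If $w\in X$ and $\bar w=0$, then
$|K^nw|\le C\theta^n\nn{w}_\infty U_0'$ on $B_1$ for all $n\ge1$.}

\smallskip

\prf For $n=1$ this follows from (\ref{kb}) and Lemma~\ref{ss}~(b), which give
$|(Kw)(x)|\le C\nn{w}_\infty r\le C\nn{w}_\infty U_0'(r)$ on $B_1$. Now let
$w_n:=K^nw$. Like every element of $X$, this function is even, because
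$x\mapsto-x$ is a product of two elements of $S$. In the integral defining
$Kw_n$ we may therefore replace $1/|x-y|$ by its average with $1/|x+y|$. Since
$\bar w_n=0$ and $a$ is radial, we may also replace $1/|y|$ by any other
integrable function of $|y|$, in particular by $1/\sqrt{|x|^2+|y|^2}$. Thus
\[
w_{n+1}(x)=\int_{B_1}k(x,y)\,a(y)\,w_n(y)\,dy,
\]
and by Assertion~1 a bound $|w_n|\le c\,U_0'$ on $B_1$ implies
$|w_{n+1}|\le\theta c\,U_0'$ on $B_1$. \prfe

\noindent{\bf Assertion 3:}
{\em If $w\in X$ is radial, then
$|(K^nw)(r)|\le\nn{w}_\infty\,(4\pi\nn{a}_\infty r)^n/n!$ for $r\le1$ and all
$n\ge0$.}

\smallskip

\prf By (\ref{newton}), for $0<r\le1$,
\[
|(Kw)(r)|=4\pi\Bigl|\int_0^rs\Bigl(1-\frac sr\Bigr)a(s)\,w(s)\,ds\Bigr|
\le4\pi\nn{a}_\infty\int_0^r|w(s)|\,ds,
\]
and the claim follows by induction. \prfe

For an arbitrary $w\in X$ we apply Assertion~2 to $w-\bar w$ and Assertion~3 to
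$\bar w$. This gives $\sup_{B_1}|K^nw|\le C\theta^n\nn{w}_\infty$, and then
$\nn{K^{n+1}w}_\infty\le C\theta^n\nn{w}_\infty$ by (\ref{kb}).
Proposition~\ref{isom} is proved, and with it the theorem. \prfe

\begin{thebibliography}{99}

\bibitem{AKR} H.~Andr\'easson, M.~Kunze, G.~Rein: Existence of axially symmetric
static solutions of the Einstein-Vlasov system. {\em Commun.\ Math.\ Phys.}
{\bf 308} (2011), 23--47.

\bibitem{BFH} J.~Batt, W.~Faltenbacher, E.~Horst: Stationary spherically
symmetric models in stellar dynamics. {\em Arch.\ Rational Mech.\ Anal.}
{\bf 93} (1986), 159--183.

\bibitem{D} K.~Deimling: {\em Nonlinear Functional Analysis.} Springer, 1985.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger: {\em Elliptic Partial Differential
Equations of Second Order.} 2nd ed., Springer, 1983.

\bibitem{GR} Y.~Guo, G.~Rein: Stable models of elliptical galaxies.
{\em Mon.\ Not.\ R.\ Astron.\ Soc.} {\bf 344} (2003); arXiv:astro-ph/0203274.

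\bibitem{H} U.~Heilig: On Lichtenstein's analysis of rotating Newtonian stars.
{\em Ann.\ Inst.\ H.~Poincar\'e, Phys.\ Th\'eor.} {\bf 60} (1994), 457--487.

\bibitem{JM1} J.~Jang, T.~Makino: On slowly rotating axisymmetric solutions of
the Euler-Poisson equations. {\em Arch.\ Rational Mech.\ Anal.} {\bf 225}
(2017); arXiv:1611.02812.

\bibitem{JM2} J.~Jang, T.~Makino: On rotating axisymmetric solutions of the
Euler-Poisson equations. {\em J.~Differential Equations} {\bf 266} (2019);
arXiv:1712.05241.

\bibitem{L} L.~Lichtenstein: Untersuchungen \"uber die Gleichgewichtsfiguren
rotierender Fl\"ussigkeiten, deren Teilchen einander nach dem Newtonschen
Gesetze anziehen. Dritte Abhandlung. {\em Math.~Z.} {\bf 36} (1933), 481--562.

\bibitem{MT} S.~P.~Meyn, R.~L.~Tweedie: {\em Markov Chains and Stochastic
Stability.} Springer, 1993.

\bibitem{R} G.~Rein: Stationary and static stellar dynamic models with axial
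symmetry. {\em Nonlinear Anal.} {\bf 41} (2000), 313--344;
arXiv:math-ph/9806005.

\bibitem{S} A.~Schulze: Existence of axially symmetric solutions to the
Vlasov-Poisson system depending on Jacobi's integral. {\em Commun.\ Math.\ Sci.}
{\bf 6} (2008), 711--727.

\bibitem{St} W.~A.~Strauss: A kinetic model of rotating galaxies.
{\em Adv.\ Contin.\ Discrete Models} (2023), article 16.

\bibitem{SW1} W.~A.~Strauss, Y.~Wu: Steady states of rotating stars and
galaxies. {\em SIAM J.\ Math.\ Anal.} {\bf 49} (2017); arXiv:1703.04067.

\bibitem{SW2} W.~A.~Strauss, Y.~Wu: Rapidly rotating stars.
{\em Commun.\ Math.\ Phys.} {\bf 368} (2019); arXiv:1804.05413.

\end{thebibliography}

\end{document}
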